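\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\theta}{\vartheta}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{The Lewark--Zibrowius recursion holds in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Rasmussen invariant in characteristic $c$ of the $t$-twisted positive Whitehead double of a knot $K$ drops from $2$ to $0$ at a single value $t=\theta_c(K)$. Lewark and Zibrowius conjectured that on torus knots this value obeys a recursion along the Euclidean algorithm. We prove the recursion in every characteristic, and extend it to a formula for all algebraic knots. It follows from two inequalities that hold for arbitrary knots, one for full twists and one for cables.
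\end{abstract}

\maketitle

\section{Introduction}

Rasmussen~\cite{Ras} extracted a lower bound for the slice genus from Lee's deformation~\cite{Lee} of Khovanov homology~\cite{Kh}. His invariant can be defined over a field of any characteristic $c$~\cite{MTV}, and we write it as $s_c$. Compared with the Ozsv\'ath--Szab\'o invariant $\tau$, little is known about its values on satellite knots. Twisted Whitehead doubles of torus knots are already subtle. They gave the first knots with $s_0\neq2\tau$~\cite{HO}, and the first with $s_0\neq s_3$~\cite{LZ1}.

Throughout, $\F$ is a field of characteristic $c\geq 0$. For $m\in\Z$ or $m\in\F$, we set
\[
\eps(m)=\begin{cases}0&\text{if $m=0$ in $\F$,}\\ 1&\text{otherwise.}\end{cases}
\]
We write $W_t^+(K)$ for the $t$-twisted Whitehead double of $K$ with a positive clasp, $K_{p,q}$ for the $(p,q)$-cable of $K$ with winding number $p$, and $T_{p,q}$ for the torus knot.

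\subsection{Twisted doubles of torus knots}
By a theorem of Livingston and Naik~\cite[Theorem 2]{LN}, for each knot $K$ there is an integer $\theta_c(K)$ such that
\begin{equation}\label{eq:theta}
s_c(W_t^+(K))=\begin{cases}2&\text{if } t<\theta_c(K),\\ 0&\text{if } t\geq\theta_c(K).\end{cases}
\end{equation}
It vanishes for the unknot. The corresponding threshold for $\tau$ is $2\tau(K)$~\cite{Hed}. On the other hand, Lewark and Zibrowius~\cite{LZ}, whose notation we use, showed that $\theta_2$ is a concordance homomorphism independent of $s_2$. Their calculations led them to predict a recursion for torus knots, which we state as follows.

\begin{conjecture}[cf.~{\cite[Conjecture 6.9]{LZ}}]\label{conj:rec}
For coprime positive integers $p$ and $q$,
\[
\theta_c(T_{p+q,q})=\theta_c(T_{p,q})+q^2-\eps(q).
\]
\end{conjecture}

To solve the recursion, start from the pair $(p,q)$, record the smaller entry, subtract it from the other entry, and repeat until an entry is zero. Call the recorded sequence $\mathbf m(p,q)$. For example, $\mathbf m(5,7)=(5,2,2,1,1)$. The squares of its terms add up to $pq$.

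\begin{conjecture}[Closed form of Conjecture~\ref{conj:rec}]\label{conj:closed}
If $\mathbf m(p,q)=(m_1,\dots,m_r)$, then
\[
\theta_c(T_{p,q})=\sum_{i=1}^r\bigl(m_i^2-\eps(m_i)\bigr).
\]
\end{conjecture}

As far as we know, the published evidence consists of computer calculations for small $p$ and $q$~\cite{HO,LZ,Sch}.

\subsection{Full twists}
Each step of the recursion adds a full twist. The effect of a full twist on the Rasmussen invariant is governed by the torus links $T_{n,n}$. Ren~\cite[Theorem 1.1]{Ren} proved that if $a$ components of $T_{n,n}$ are oriented in one direction and the remaining $b$ in the other, then over any field the Beliakova--Wehrli invariant~\cite{BW} of this link is
\begin{equation}\label{eq:ren}
s_c=(|a-b|-1)^2-2\min(a,b).
\end{equation}
The case $a=b$ goes back to Manolescu, Marengon, Sarkar and Willis~\cite{MMSW}. We will use \eqref{eq:ren} to produce two chain maps from the full twist to the identity braid. These are analogues of the eigenmaps of Elias and Hogancamp~\cite{EH}. We will also use the Cooper--Krushkal projector on two strands~\cite{CK}, with the polynomial action found by Hogancamp~\cite{Hog}.

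The closest result that we know of is in knot Floer homology. Ballinger and Dunkerley~\cite{BD} showed that the invariant $\Upsilon$ of torus knots is determined by a twisting inequality and a foam inequality, and computed its extension to theta-graphs on the Heegaard torus. Our argument has two halves of the same kind, and theta-graphs on a torus underlie the second.

We prove Conjecture~\ref{conj:closed} for all $c$, together with its extension to algebraic knots (Theorem~\ref{thm:main}). The upper bound comes from an inequality for full twists (Theorem~\ref{thm:twist}), and the lower bound from an inequality for cables (Theorem~\ref{thm:cable}).

\section{The band complexes}

We work in Bar-Natan's category of dotted cobordisms~\cite{BN} over $R=\F[H]$, for the Frobenius algebra $R[X]/(X^2-HX)$. We use delooping and Gaussian elimination~\cite{BN2} freely. Bidegrees are written $(i,j)$, with $i$ homological and $j$ quantum. We let $\{i,j\}$ denote an upward shift, and put $\delta=j-2i$. A dot and $H$ have bidegree $(0,-2)$, and a saddle $S$ has bidegree $(0,-1)$. Chain maps and homotopy equivalences may have non-zero bidegree. Moving a dot past a crossing replaces $X$ by $H-X$, up to homotopy.

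A \emph{band} is a pair of parallel, oppositely oriented strands. A \emph{box} is a small rectangle around a piece of a band, together with a direction along the band. A box can be filled by two crossingless tangles: the intact band $\one$ and the cut band $e$. Let $x$ and $x'$ be the dots on the front and back arcs of $e$, so that $S^2=x+x'-H$ on $e$. The complex of a right-handed full twist in the band is homotopy equivalent to
\[
\Phi=\Bigl[\ \one\{-2,-4\}\xrightarrow{\ S\ }e\{-1,-3\}\xrightarrow{\ x-x'\ }e\{0,-1\}\ \Bigr].
\]
There are two chain maps $\varphi,u\colon\Phi\to\one$. The map $\varphi$ is the saddle on the last term and has bidegree $(0,0)$. The map $u$ is the identity on the first term and has bidegree $(2,4)$. For degree reasons, the groups of homotopy classes in these two bidegrees are free of rank one on $\varphi$ and on $u$. This also holds over $\Z[H]$, and in the presence of further crossingless arcs beside the box.

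Let $U$ be a variable of bidegree $(-2,-4)$, and put $V=U^{-1}$. For a \emph{weight} $\lambda\in\F$, define a complex $Q_\lambda=\Cone(f_\lambda)$ over $R[U]$ by
\[
f_\lambda=\lambda\varphi-Uu\colon\Phi\to\one\quad(\lambda\neq0),\qquad f_0=u\colon\Phi\{2,4\}\to\one.
\]
The complex $Q_1$ is Hogancamp's model of the projector. Reversing the direction of the box fixes $u$ and negates $\varphi$, so it turns $Q_\lambda$ into $Q_{-\lambda}$.

If $y$ is a scalar of bidegree $(2,4)$, then cancelling the two copies of $\one$ in the cone of $y\varphi-u\colon\Phi\{2,4\}\to\one$ leaves the complex
\begin{equation}\label{eq:E}
E(y)=e\{0,1\}\otimes\Lambda(\xi),\qquad d=(x-x')\,\xi+y\,(x+x'-H)\,\partial .
\end{equation}
Here $\xi$ is an exterior generator of bidegree $(1,2)$, and $\partial=\partial/\partial\xi$. The inclusion of $\one$ in the cone becomes $\pm S\colon\one\to e\{0,1\}$. In particular, $Q_0\simeq E(0)$, and $Q_\lambda[U^{-1}]\simeq E(\lambda V)$ for all $\lambda$.

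We write stacking by juxtaposition. A map keeps its name when it is tensored with an identity.

\begin{lemma}\label{lem:absorb}
The following hold, with stacking on either side.
\begin{enumerate}[(a)]
\item After stacking with a turnback, $\varphi$ is a homotopy equivalence and $u\simeq0$.
\item If $\lambda\neq0$, then $Q_\lambda$ stacked with a turnback is contractible. As maps $Q_\lambda\Phi\to Q_\lambda$, the map $u$ is a homotopy equivalence and $\lambda\varphi\simeq Uu$.
\item As maps $Q_0\Phi\to Q_0$, the map $\varphi$ is a homotopy equivalence and $u\simeq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
With a turnback attached, the cone of $\varphi$ is $\alpha\to\alpha\sqcup O\to\alpha\sqcup O\to\alpha$, where $\alpha$ is an arc and $O$ is a circle. The maps are splitting, the difference of dots, and merging, and this sequence is split exact. Capping off the first $O$ is a null-homotopy of $u$. This proves (a), and the first claim of (b) follows.

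The cone of $u$ is built from copies of $e$, so $u\colon Q_\lambda\Phi\to Q_\lambda$ is an equivalence when $\lambda\neq 0$. We next show that $f_\lambda\colon Q_\lambda\Phi\to Q_\lambda$ is null-homotopic. Its restriction to the subcomplex $\one\Phi$ is the composite $\Phi\to\one\to\Cone(f_\lambda)$, which is null-homotopic. So it factors, up to homotopy, through $N=Q_\lambda\Phi/\one\Phi$. All terms of $N$ are sums of copies of $e$, except for the initial term $\one\{-5,-8\}$. The morphism complex from $e$ to $Q_\lambda$ is acyclic. Hence it is enough to check that the morphism complex from $\one$ to $Q_\lambda$ has no non-zero cycle in bidegree $(-5,-8)$. In that bidegree it is spanned by $U$ times the identity map to the term $\one\{-3,-4\}$. The differential of this element has a component $\pm U^2$, so it is not a cycle. This proves (b).

In (c), the map $\varphi$ is an equivalence by (a). Then $u\varphi^{-1}$ is an endomorphism of $E(0)$ that raises homological degree by $2$, so it is zero.
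\end{proof}

Let $Y$ be the crossingless tangle of three arcs that forms the boundary of a thickened trivalent vertex. Direct all boxes on its three legs outwards.

\begin{lemma}\label{lem:vertex}
Let $\lambda_1,\lambda_2,\lambda_3\in\F$ have sum zero and not all be zero. Put $Q_{\lambda_1}$ and $Q_{\lambda_2}$ on the first two legs of $Y$. Then the map $f_{\lambda_3}$ on the third leg satisfies
\[
U^kf_{\lambda_3}\simeq0,\qquad k=\eps(\lambda_1)+\eps(\lambda_2)-\eps(\lambda_3).
\]
\end{lemma}
\begin{proof}
First put a copy of $\Phi$ on each leg of $Y$. We claim that, as maps from this complex to $Y$,
\begin{equation}\label{eq:cubic}
u_1\varphi_2\varphi_3+\varphi_1u_2\varphi_3+\varphi_1\varphi_2u_3\simeq0 .
\end{equation}
Number the terms of $\Phi$ by $0,1,2$. Each of the terms $(0,2,2)$, $(2,0,2)$, $(2,2,0)$ consists of three turnbacks. On these terms the left side of \eqref{eq:cubic} is the disc cobordism $D$ from the three turnbacks to $Y$, and on all other terms it is zero.

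A term with no index $0$ consists of the three turnbacks and a central circle. Define $h$ on $(1,2,2)$, $(2,1,2)$, $(2,2,1)$ by capping off the circle and then applying $D$, and let $h$ be zero elsewhere. Then $hd=D$ on $(0,2,2)$, $(2,0,2)$, $(2,2,0)$. Let $x_i$ be the dot on the $i$th turnback and $x_O$ the dot on the circle. On $(1,2,1)$, the Koszul signs give
\[
hd=h(x_1-x_O)-h(x_3-x_O)=h(x_1-x_3),
\]
which vanishes because $D$ is connected. The same happens on $(1,1,2)$ and $(2,1,1)$. No other term contributes to $hd$, so \eqref{eq:cubic} holds.

Now attach $Q_{\lambda_1}$ and $Q_{\lambda_2}$ and apply Lemma~\ref{lem:absorb}. If $\lambda_1\lambda_2\neq0$, substitute $\varphi_i\simeq Uu_i/\lambda_i$ for $i=1,2$ in \eqref{eq:cubic}, and cancel the equivalence $u_1u_2$. This gives $U(\lambda_3\varphi_3-Uu_3)\simeq0$. That is the assertion, with $k=1$ if $\lambda_3\neq0$ and $k=2$ if $\lambda_3=0$. If $\lambda_1=0$, substitute $u_1\simeq0$ and $\varphi_2\simeq Uu_2/\lambda_2$, and cancel $\varphi_1u_2$. Since $\lambda_2=-\lambda_3$, this gives $\lambda_3\varphi_3-Uu_3\simeq0$. The case $\lambda_2=0$ is symmetric.
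\end{proof}

\begin{lemma}\label{lem:slide}
The equivalence given by passing a band over or under a box commutes with $\varphi$ and $u$ up to homotopy. In particular, it preserves $f_\lambda$ and $Q_\lambda$.
\end{lemma}
\begin{proof}
Work over $\Z[H]$, and pass a single strand over the box by a fixed sequence of Reidemeister moves. The braid formed by the two crossings of this strand with the band has an invertible complex. The move therefore induces an automorphism of each of the groups $\Z\varphi$ and $\Z u$, so it multiplies each generator by a sign. The two strands of a band contribute the same signs, and these cancel. The same argument applies to passing under.
\end{proof}

\section{The invariant of a marked torus}

Let $\Sigma\subset S^3$ be an oriented surface of genus one with one boundary component, with a basepoint on $\partial\Sigma$. Fix a non-zero class $\lambda\in H_1(\Sigma;\F)$. The weight $\lambda(a)$ of a co-oriented, properly embedded arc $a$ is its intersection number with $\lambda$.

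Given finitely many disjoint arcs, draw $\Sigma$ as a thickened graph with its positive side facing up, so that each arc is the cross-section of a band in a box. Fill the box of $a$ with $Q_{\lambda(a)}$. Then take the reduced Bar-Natan complex of the resulting diagram of $\partial\Sigma$, in which the dot at the basepoint is set to zero and the unknot has homology $R$ in bidegree $(0,0)$. This is a finitely generated free complex over $R[U]$. Any two such diagrams are related by isotopy, Reidemeister moves away from the boxes and the basepoint, and passing bands over or under boxes. By Lemma~\ref{lem:slide}, the homotopy type of the complex does not depend on the diagram.

We keep all dots, and the basepoint, away from the places where two bands cross. Two dots on the same boundary component are then separated by an even number of crossings. In a diagram whose boxes contain only $\one$ and $e$, they are therefore homotopic.

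A \emph{marked torus} is a tuple $\cS=(\Sigma,\lambda,a,b)$, where the two arcs $a$ and $b$ cut $\Sigma$ into a disc. Let $C(\cS)$ be its complex, and put $\widehat C(\cS)=C(\cS)[U^{-1}]$.

By \eqref{eq:E}, we may regard $\widehat C(\cS)$ as a double complex whose columns are complexes of the boundary of that disc. This boundary is an unknot. Its homology is $R$, in homological degree zero, and all dots act on it by zero. So $\widehat C(\cS)$ is quasi-isomorphic to
\begin{equation}\label{eq:model}
R[U^{\pm1}]\otimes\Lambda(\xi_a,\xi_b)\{0,2\},\qquad d=-HV\bigl(\lambda(a)\partial_a+\lambda(b)\partial_b\bigr).
\end{equation}
The weights are not both zero. Hence the homology of \eqref{eq:model} is free over $\F[U^{\pm1}]$ on $1$ and $\lambda(b)\xi_a-\lambda(a)\xi_b$. In particular, it is supported in $\delta=2$, and in bidegree $(0,2)$ it is spanned by a single class $g$. Define
\[
\ell(\cS)=\min\{\,n\in\Z : U^ng\text{ lies in the image of }H_*(C(\cS))\,\},
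\]
\[
\nu(\cS)=\ell(\cS)-\eps(\lambda(a))-\eps(\lambda(b)).
\]
The minimum exists because $C(\cS)$ is bounded above in homological degree.

\begin{proposition}\label{prop:theta}
Suppose that $\lambda(b)=0$, and that the annulus obtained by cutting $\Sigma$ along $b$ has core $K$ and framing $t$. Then $\nu(\cS)=t-\theta_c(K)$.
\end{proposition}
\begin{proof}
Inserting a right-handed full twist next to the box of $a$ raises $t$ by one. It also raises $\ell$ by one, because $u$ is an equivalence of bidegree $(2,4)$ by Lemma~\ref{lem:absorb}(b). Since $\nu=\ell-1$, it is enough by \eqref{eq:theta} to show that $\ell(\cS)\leq0$ if and only if $s_c(W_t^+(K))=2$.

Put $E(0)$ in the box of $b$. Let $A$ and $B$ be the complexes over $R$ obtained by putting $\Phi$ and $\one$, respectively, in the box of $a$. Ignoring shifts, we have $C(\cS)=A[U]\oplus B[U]$. Consider also the subcomplex
\[
C'=V\!A[V]\oplus B[V]\subset\widehat C(\cS).
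\]
The sum of $C(\cS)$ and $C'$ is $\widehat C(\cS)$, and their intersection is $B$. The complex $C'$ is the cone of $\lambda(a)V\varphi-u$, so it is computed by \eqref{eq:model} with $R[V]$ in place of $R[U^{\pm1}]$. Thus its homology in bidegree $(0,2)$ is one-dimensional, and maps isomorphically to that of $\widehat C(\cS)$ and to that of $C'/VC'$. By the Mayer--Vietoris sequence, $\ell(\cS)\leq0$ if and only if the map
\[
\pi\colon H^0(B)\to H^0(C'/VC')=R\{0,2\}
\]
is non-zero in quantum degree $2$.

Let $L$ be the reduced complex of the boundary of the annulus. Let $x_1,x_2$ be the dots on the two strands in the box of $a$. The two arcs in the box of $b$ lie on different boundary components of the annulus, so
\[
B\simeq\bigl[\,L\{0,1\}\xrightarrow{\ x_1-x_2\ }L\{1,3\}\,\bigr].
\]
Up to sign, $\pi$ is the projection to the first term followed by the saddle in the box of $a$. The opposite saddle sends the generator of the unknot homology to a class $S(1)\in H^0(L)$. This class is killed by $x_1-x_2$, and $S^2(1)=-H$. Hence $\pi\neq0$.

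A diagram of $W_t^+(K)$ is obtained by putting $e$ in the box of $b$ and a positive clasp in the box of $a$. The complex of the clasp is the mirror of $\Phi$, turned sideways:
\[
\one\{0,1\}\xrightarrow{\ x_1-x_2\ }\one\{1,3\}\xrightarrow{\ S\ }e\{2,4\}.
\]
The last term closes up to an unknot and contributes homology only in degree $2$. So $H^0(B)$ is the reduced Bar-Natan homology of $W_t^+(K)$ in homological degree zero. It has rank one over $R$, and therefore $\ker\pi$ is its torsion submodule. The Rasmussen invariant is the largest quantum degree of a non-torsion class, and here it is at most $2$. So it equals $2$ exactly when $\pi$ is non-zero in quantum degree $2$.
\end{proof}

\section{The upper bound}

Let $\Phi_n$ be the complex of a right-handed full twist on $n$ bands, and let $\one_n$ be the identity braid on the same $2n$ strands. Let $\iota$ be the crossingless tangle from one band to $n$ bands in which the first band is vertical and the others end in cups. Then $\Phi_n\iota\simeq\iota\Phi$.

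\begin{lemma}\label{lem:gamma}
There are chain maps $\gamma_0,\gamma_1\colon\Phi_n\to\one_n$, of bidegrees $(0,0)$ and $(2,4)$, which become homotopic to $\varphi$ and $u$ after stacking with $\iota$.
\end{lemma}
\begin{proof}
The morphism complex from $\Phi_n$ to $\one_n$ is the dual of the unreduced complex of $T_{2n,2n}$, shifted by $\{0,-2n\}$. Stacking with $\iota$ is dual to the map given by $n-1$ splitting saddles, from the split union of a Hopf link and $n-1$ circles to $T_{2n,2n}$.

Let $o_0$ be the given orientation of $T_{2n,2n}$, and obtain $o_1$ by reversing one strand of the first band. Set $H=1$. The saddles are compatible with both orientations, so both Lee generators $\mathfrak s_{o_0}$ and $\mathfrak s_{o_1}$ are in the image of the saddle map~\cite{Ras}. By \eqref{eq:ren}, the two orientations have $s_c=1-2n$ and $s_c=3-2n$. By definition, the filtration degree of a Lee generator is $s_c-1$ in the grading of its own orientation. Passing from $o_1$ to $o_0$ adds two negative crossings, which shifts gradings by $\{-2,-6\}$. In the grading of $o_0$, the generators thus have homological and filtration degrees $(0,-2n)$ and $(-2,-2n-4)$.

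A class of filtration degree $j$ is non-zero in the quotient by the subcomplex of degrees greater than $j$. So there is a cocycle that is non-zero on this class and vanishes on all generators of quantum degree greater than $j$. Multiplying its values in degree $j-2k$ by $H^k$ gives a homogeneous cocycle over $R$, of quantum degree $-j$. Applied to the two Lee generators, this produces maps $\gamma_0$ and $\gamma_1$ of the stated bidegrees, which are not null-homotopic after stacking with $\iota$. They become non-zero multiples of $\varphi$ and $u$, and we rescale them.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $y_1,\dots,y_n$ be variables of bidegree $(2,4)$, and let $\mathbb E=E(y_1)\sqcup\dots\sqcup E(y_n)$, with all boxes directed upwards. Then $\gamma_0\colon\Phi_n\mathbb E\to\mathbb E$ is a homotopy equivalence, and $\gamma_1\simeq(y_1+\dots+y_n)\gamma_0$.
\end{lemma}
\begin{proof}
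By Lemmas~\ref{lem:gamma} and~\ref{lem:absorb}(a), the cone of $\gamma_0$ is contractible when stacked with $n$ cups. The differential of $\mathbb E$ preserves the homological degree of this bounded cone, and a contraction lowers it. By the homological perturbation lemma, the cone is also contractible when stacked with $\mathbb E$. So $\gamma_0$ is an equivalence, and $\gamma_1\simeq Z\gamma_0$ for a chain endomorphism $Z$ of $\mathbb E$ of bidegree $(2,4)$.

The map $Z$ and all the $y_i$ and $\xi_i$ have $\delta=0$. Hence the only cobordism occurring in $Z$ is the identity, and $Z$ is an endomorphism of $\F[y_1,\dots,y_n]\otimes\Lambda(\xi_1,\dots,\xi_n)$. Comparing the coefficients of $x_i$ and of $H$ in $dZ=Zd$, we see that $Z$ commutes with each $\xi_i+y_i\partial_i$ and with $\sum y_i\partial_i$. By its degree, $Z(1)=\sum\kappa_iy_i+\sum_{i<j}\kappa_{ij}\xi_i\xi_j$ with coefficients in $\F$. This element is killed by $\sum y_i\partial_i$, so all $\kappa_{ij}$ vanish. The operators $\xi_i+y_i\partial_i$ generate the whole module from $1$. Therefore $Z=\sum\kappa_iy_i$.

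We find the $\kappa_i$ by specializing the variables. The differential \eqref{eq:E} is made of dots and multiples of $H$. So a map between disjoint unions of copies of $e$ and complexes $E(y)$ is not null-homotopic if one of its components is an identity cobordism. In particular, this applies to the inclusions
\[
\rho_k\colon E(V)\sqcup e^{\sqcup k}\to E(V)\sqcup E(0)^{\sqcup k}
\]
that send each $e$ to the term $e\otimes\xi$.

Take $y_1=V$ and all other $y_i=0$, and precompose with $\rho_{n-1}$. The source now factors through $\iota$. On it we have $\gamma_1\simeq u\simeq V\varphi\simeq V\gamma_0$ by Lemma~\ref{lem:absorb}(b), and $\gamma_0$ is an equivalence. Hence $(\kappa_1-1)\rho_{n-1}\simeq0$, and $\kappa_1=1$.

Next take $y_i=V$, $y_{i+1}=-V$, and the other variables zero. Precompose with $e\to E(0)$ on the other bands, and join bands $i$ and $i+1$ by a U-turn above the twist. The cups and the U-turn allow the twist to be undone by an isotopy. Before the boxes are attached, $\gamma_1$ is then a map of homological degree $2$ between crossingless tangles, so it is null-homotopic. The two remaining boxes now lie on one band and form $E(V)E(V)$. By Lemma~\ref{lem:absorb}(b), this is equivalent to the sum of $E(V)$ and a shift of it. Hence $(\kappa_i-\kappa_{i+1})\rho_{n-2}\simeq0$, and $\kappa_i=\kappa_{i+1}$.
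\end{proof}

\begin{theorem}\label{thm:twist}
Let $K'$ be obtained from a knot $K$ by a right-handed full twist about an unknot that has linking number $w$ with $K$. Then
\[
\theta_c(K')\leq\theta_c(K)+w^2-\eps(w).
\]
\end{theorem}
\begin{proof}
Form $\Sigma$ by plumbing a small band to the $0$-framed annulus along $K$, and put the basepoint on the small band. Let $a$ be a cross-section of the annulus, let $b$ be a cross-section of the small band, and let $\lambda=[K]$. Draw this marked torus $\cS$ so that the annulus runs through the twisting region in $n$ parallel bands. Inserting $\Phi_n$ gives a marked torus $\cS'$, whose annulus has core $K'$ and framing $w^2$. We obtain chain maps $\gamma_0,\gamma_1\colon C(\cS')\to C(\cS)$.

In both surfaces, add $n$ more arcs, one across each band just below the twisting region. Their weights are $\pm1$ and add up to $\pm w$. Adding an arc replaces the complex by the cone of a map $f_{\pm1}$ into it. This map is null-homotopic, as we see by sliding the new box along the annulus until it is next to an earlier box and applying Lemmas~\ref{lem:slide} and~\ref{lem:absorb}(b). So the inclusions of $C(\cS)$ and $C(\cS')$ in the enlarged complexes are split injective on homology. They commute with $\gamma_0$ and $\gamma_1$.

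After $U$ is inverted, Lemma~\ref{lem:sum} applies to the enlarged complexes. It follows that $\gamma_0$ is injective on the homology of $\widehat C(\cS')$, and that $\gamma_1=\pm wV\gamma_0$ there. Thus $\gamma_0$ sends $g$ to a non-zero multiple of $g$. If $\eps(w)=1$, then $\gamma_1$ sends $g$ to a non-zero multiple of $U^{-1}g$. Therefore $\nu(\cS)\leq\nu(\cS')-\eps(w)$. By Proposition~\ref{prop:theta}, this says that $-\theta_c(K)\leq w^2-\theta_c(K')-\eps(w)$.
\end{proof}

\section{The lower bound}

Three disjoint, pairwise non-parallel essential arcs cut $\Sigma$ into two hexagons, and the dual graph is a theta-graph. Any two of the arcs define a marked torus.

\begin{proposition}\label{prop:flip}
For three such arcs $a_1,a_2,a_3$, we have
\[
\nu(\Sigma,\lambda,a_1,a_2)\leq\nu(\Sigma,\lambda,a_1,a_3)+\eps(\lambda(a_1)).
\]
\end{proposition}
\begin{proof}
Co-orient the arcs out of one hexagon, so that their weights $\lambda_i$ add up to zero. Write $C_{12}$, $C_{13}$ and $C_{123}$ for the complexes of the indicated sets of arcs. Choose a diagram in which this hexagon and the three boxes lie in a region without crossings.

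The complex $C_{123}$ is the cone of a map $f_{\lambda_3}\colon C_{12}'\to C_{12}$. Up to a shift that preserves $\delta$, the source $C'_{12}$ is the complex of the marked torus obtained by inserting a full twist at $a_3$. By Lemma~\ref{lem:vertex}, we have $U^kf_{\lambda_3}\simeq0$ for $k=\eps(\lambda_1)+\eps(\lambda_2)-\eps(\lambda_3)$. So there is a chain map $r\colon C_{123}\to C_{12}$ that restricts to $U^k$ on $C_{12}$.

Invert $U$. The map $f_{\lambda_3}$ is then zero on homology. By \eqref{eq:model}, the homology of $C_{12}$ lies in $\delta=2$, and that of the quotient $C'_{12}\{-1,0\}$ lies in $\delta=4$. Hence the inclusion $C_{12}\to C_{123}$ induces an isomorphism in $\delta=2$, and so does $r$. By symmetry, so does the inclusion $C_{13}\to C_{123}$. The composite $C_{13}\to C_{123}\to C_{12}$ therefore sends $g$ to a non-zero multiple of $U^kg$. This gives $\ell(\Sigma,\lambda,a_1,a_2)\leq\ell(\Sigma,\lambda,a_1,a_3)+k$, which is the stated inequality.
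\end{proof}

\begin{theorem}\label{thm:cable}
Let $K$ be any knot, let $p$ and $q$ be coprime positive integers, and let $\mathbf m(p,q)=(m_1,\dots,m_r)$. Then
\[
\theta_c(K_{p,q})\geq\eps(p)\,\theta_c(K)+pq-\sum_{i=1}^r\eps(m_i).
\]
\end{theorem}
\begin{proof}
Let $\Sigma$ be the boundary of a tubular neighbourhood of $K$, with an open disc removed. Let $\lambda$ be the class of the curve $K_{p,q}\subset\Sigma$. An essential arc in $\Sigma$ has a slope, and cutting along it leaves an annulus whose core has that slope. Let $a$ and $b$ be disjoint arcs with the slopes of the meridian and the Seifert longitude. Their weights are $\pm p$ and $\pm q$. We claim that $\cS_0=(\Sigma,\lambda,a,b)$ satisfies
\begin{equation}\label{eq:start}
\nu(\cS_0)=-\eps(p)\,\theta_c(K).
\end{equation}

Cutting along $a$ leaves an unknotted, $0$-framed annulus, and cutting along $b$ leaves the $0$-framed annulus along $K$. So if one of the weights is zero, \eqref{eq:start} follows from Proposition~\ref{prop:theta}.

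Suppose that neither weight is zero. The surface $\Sigma$ is the annulus along $K$, plumbed with a small meridional band that contains $b$. Place the box of $a$ next to the plumbing square, with the basepoint on its far side. When the box of $b$ contains $\one$, each edge of the small band joins the two edges of the annulus. The two arcs formed in this way are unknotted and are separated by a meridional plane. They make up a copy of $e$ next to $Q_{\lambda(a)}$. By Lemma~\ref{lem:absorb}(b), the first and last terms of $Q_{\lambda(b)}$ therefore contribute contractible complexes. Its two middle terms form $E(0)\{-2,-4\}$. Thus changing the weight of $b$ to zero lowers $\ell$ by one and leaves $\nu$ unchanged. Proposition~\ref{prop:theta} now gives \eqref{eq:start}.

We next run the Euclidean algorithm. Suppose that the two current arcs meet $K_{p,q}$ minimally in $m$ and $m'$ points, with $0<m\leq m'$. One of the two arcs that complete them to a triple meets $K_{p,q}$ in $m'-m$ points. Replace the second arc by this one. By Proposition~\ref{prop:flip}, this raises $\nu$ by at most $\eps(m)$. After $r$ steps we reach a marked torus $\cS_r$ in which one arc is disjoint from $K_{p,q}$. Cutting along that arc leaves an annulus with core $K_{p,q}$ and framing $pq$. By Proposition~\ref{prop:theta},
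\[
pq-\theta_c(K_{p,q})=\nu(\cS_r)\leq-\eps(p)\,\theta_c(K)+\sum_{i=1}^r\eps(m_i).\qedhere
\]
\end{proof}

\section{The formula}

We recall the inductive description of algebraic knots and their multiplicity sequences~\cite{EN,Wall}. The unknot has the empty sequence. Suppose that $K$ is algebraic with sequence $(m_1,\dots,m_r)$, and put $M=\sum m_i^2$. For coprime $p$ and $q$ with $p\geq2$ and $q>pM$, the cable $K_{p,q}$ is algebraic. Its sequence is $(pm_1,\dots,pm_r)$ followed by $\mathbf m(p,q-pM)$. Every algebraic knot arises in this way. In particular, $T_{p,q}$ has the sequence $\mathbf m(p,q)$. Conventions differ on the number of trailing $1$'s, but these do not affect the formula below.

\begin{theorem}\label{thm:main}
If $K$ is an algebraic knot with multiplicity sequence $(m_1,\dots,m_r)$, then in every characteristic $c$,
\[
\theta_c(K)=\sum_{i=1}^r\bigl(m_i^2-\eps(m_i)\bigr).
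\]
In particular, Conjectures~\ref{conj:rec} and~\ref{conj:closed} hold.
\end{theorem}
\begin{proof}
We first show that $K$ is obtained from the unknot by right-handed full twists with linking numbers $m_r,\dots,m_1$. For torus knots this follows by induction, since for $p\leq q$ a twist on $p$ strands takes $T_{p,q-p}$ to $T_{p,q}$. Suppose that it holds for $K$, and regard $T_{p,q-pM}$ as a cable of the unknot. The twists that take the unknot to $K$ raise the framing by $M$. So they take this cable to $K_{p,q}$, with linking numbers $pm_r,\dots,pm_1$. The upper bound now follows from Theorem~\ref{thm:twist}.

For the lower bound, assume the formula for $K$; it holds for the unknot. Write $\mathbf m(p,q-pM)=(n_1,\dots,n_k)$. The sequence $\mathbf m(p,q)$ consists of $M$ copies of $p$ followed by the $n_j$. By Theorem~\ref{thm:cable},
\begin{align*}
\theta_c(K_{p,q})&\geq\eps(p)\Bigl(M-\sum_i\eps(m_i)\Bigr)+pq-M\eps(p)-\sum_j\eps(n_j)\\
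&=pq-\sum_i\eps(pm_i)-\sum_j\eps(n_j).
\end{align*}
Since $pq=\sum(pm_i)^2+\sum n_j^2$, this is the required bound for $K_{p,q}$.
\end{proof}

Together with \eqref{eq:theta}, the theorem determines the Rasmussen invariants of all twisted positive Whitehead doubles of algebraic knots. Table~\ref{table} lists some values.

\begin{table}[ht]
\begin{tabular}{c|c||c|c|c|c|c}
knot & sequence & $2\tau$ & $\theta_0$ & $\theta_2$ & $\theta_3$ & $\theta_5$\\ \hline\hline
$T_{2,3}$ & $(2,1,1)$ & 2 & 3 & 4 & 3 & 3\\ \hline
$T_{3,4}$ & $(3,1,1,1)$ & 6 & 8 & 8 & 9 & 8\\ \hline
$T_{3,5}$ & $(3,2,1,1)$ & 8 & 11 & 12 & 12 & 11\\ \hline
$T_{5,7}$ & $(5,2,2,1,1)$ & 24 & 30 & 32 & 30 & 31\\ \hline
$(T_{2,3})_{2,13}$ & $(4,2,2,1,1)$ & 16 & 21 & 24 & 21 & 21
\end{tabular}
\vspace{8pt}
\caption{Thresholds for some algebraic knots. The first two rows agree with the computer calculations in~\cite{HO,LZ1,LZ}.}
\label{table}
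\end{table}

\begin{remark}
For a prime $p$, the theorem shows that $W^+_{p^2-1}(T_{p,p+1})$ has $s_p=2$, and $s_c=0$ for all $c\neq p$. Compare~\cite[Conjecture 6.2]{Sch}.
\end{remark}

\begin{remark}
Feller and Krcatovich~\cite{FK} proved that $\Upsilon_{T_{p+q,q}}=\Upsilon_{T_{p,q}}+\Upsilon_{T_{q,q+1}}$. The integral of $\Upsilon_{T_{q,q+1}}$ over $[0,2]$ is $-(q^2-1)/3$. Thus, for positive torus knots,
\[
\theta_0(K)=-3\int_0^2\Upsilon_K(t)\,dt .
\]
\end{remark}

Theorem~\ref{thm:twist} is sharp for the twists used above. We do not know whether it eventually becomes sharp in every twist family.

\begin{question}
Let $K_n$ be obtained from a knot $K$ by $n$ right-handed full twists about an unknot with linking number $w$. Is $\theta_c(K_{n+1})-\theta_c(K_n)=w^2-\eps(w)$ for all sufficiently large $n$?
\end{question}

\end{document}
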